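# Session Type Isomorphisms: Complete Axioms and Recursive Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two session types are isomorphic when adapter processes convert each into the other without loss. Dezani-Ciancaglini, Padovani and Pantović introduced this notion and gave twelve sound laws for it. They left open whether these laws are complete, and whether any finite set of laws is. We prove that the twelve laws are complete, and that isomorphism is decidable in polynomial time. We then consider recursive session types over finite data, with finite-state adapters. For types in which termination always remains possible, we give a complete invariant and again a polynomial-time algorithm. The invariant records the relative rates at which a loop offers its exits. Finally, we show that arithmetic in adapters makes the twelve laws incomplete, and that six further laws restore completeness.

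## 1 Introduction

A *session type* prescribes the order and the content of the messages exchanged along a channel [13]. Two components may provide the same service under different session types: one may send two values in the opposite order, or announce a choice earlier. For functional programs, such inessential differences are captured by *type isomorphisms*, which serve as search keys for libraries [16, 7].

Dezani-Ciancaglini, Padovani and Pantović [6] carried this idea over to sessions. They call two session types isomorphic if there are *adapters* in both directions whose composites cannot be told from forwarders. They proved twelve laws sound, and asked whether these are complete and whether the theory is finitely axiomatisable at all. There was reason for doubt. Isomorphisms of function, product and sum types have no finite axiomatisation [10], and adapters may delay messages, reorder them and test them for equality.

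In the first part of the paper we answer both questions positively. Any two complete runs of a protocol part ways at a message chosen by one of the two parties. We show that an isomorphism must preserve which party that is. This information determines the protocol up to the twelve laws.

In the second part we turn to recursive types, which [6] does not cover. Here counting alternatives no longer suffices. Write $\mathsf b$ for $?\mathtt{bool}.\mathtt{end}$. Then

$$
\begin{array}{rcl}
\mu X.\,\mathtt{end}\oplus{!\mathtt{bool}}.X &\cong& \mu X.\,\mathtt{end}\oplus X\oplus X\oplus X,\\[1mm]
\mu X.\,\mathtt{end}\oplus \mathsf b\oplus X &\not\cong& \mu X.\,\mathtt{end}\oplus \mathsf b\oplus \mathsf b\oplus X .
\end{array}
$$

The first line says that lists of binary digits can be recoded as lists of ternary digits, and back, with finite memory. In the second line, both types offer infinitely many exits to $\mathtt{end}$ and infinitely many to $\mathsf b$. They offer them in the ratios $1:1$ and $1:2$, and no finite-state adapter can make up the difference. We show that these two phenomena, suitably nested, give the whole classification.

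The recursive result assumes finite payloads and types that can always terminate. We do not settle recursion together with infinite payloads, and we do not treat delegation.

**Outline / Contributions.**

- Sections 2 and 3 recall the calculus, the types and the laws of [6].
- Section 4 characterises process equivalence by traces (Theorem 4.4), and derives an invariant of isomorphisms (Lemma 4.6).
- Section 5 proves completeness of the laws (Theorem 5.4).
- Section 6 classifies regular trees up to finite-state recoding (Theorem 6.4), and decides isomorphism of recursive types (Theorem 6.7).
- Section 7 treats adapters with arithmetic (Theorem 7.1).
- Section 8 discusses related work. The appendix proves the two directions of Theorem 6.4.

## 2 The Adapter Calculus

We use the calculus of [6], up to notation.

### 2.1 Syntax

The *basic types* $t,s$ are $\mathtt{unit}$, $\mathtt{bool}$, and any number of infinite types, among them $\mathtt{int}$. Their sets of values $v$ are pairwise disjoint. A process has two ports $c\in\{\mathtt l,\mathtt r\}$, and $\ell$ ranges over the selectors $\mathtt{inl},\mathtt{inr}$.

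$$
\begin{array}{rcl}
e &::=& x \mid v \mid e=e\\
P,Q &::=& \mathbf 0 \mid c?(x{:}t).P \mid c!\langle e\rangle.P \mid c\triangleleft \ell.P \mid c\triangleright\{P_{\mathtt{inl}},P_{\mathtt{inr}}\} \mid \mathtt{if}\ e\ \mathtt{then}\ P\ \mathtt{else}\ Q \mid P\bowtie Q
\end{array}
$$

The composition $P\bowtie Q$ connects port $\mathtt r$ of $P$ to port $\mathtt l$ of $Q$. Structural congruence $\equiv$ makes $\bowtie$ associative and identifies $\mathbf 0\bowtie\mathbf 0$ with $\mathbf 0$. Every process is thus a row of *threads*, that is, of processes that are not compositions.

### 2.2 Operational Semantics

A *letter* $\alpha$ is a value or a selector together with a sign. The sign is $+$ if the message travels rightwards, and $-$ if it travels leftwards. Closed prefixed threads have the following transitions, where $v\in t$ in the first line and $e$ evaluates to $v$ in the second.

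$$
\begin{array}{ll}
\mathtt l?(x{:}t).P\xrightarrow{\mathtt l,+v}P\{v/x\} & \mathtt r?(x{:}t).P\xrightarrow{\mathtt r,-v}P\{v/x\}\\
\mathtt l!\langle e\rangle.P\xrightarrow{\mathtt l,-v}P & \mathtt r!\langle e\rangle.P\xrightarrow{\mathtt r,+v}P\\
\mathtt l\triangleright\{P_{\mathtt{inl}},P_{\mathtt{inr}}\}\xrightarrow{\mathtt l,+\ell}P_\ell & \mathtt r\triangleright\{P_{\mathtt{inl}},P_{\mathtt{inr}}\}\xrightarrow{\mathtt r,-\ell}P_\ell\\
\mathtt l\triangleleft\ell.P\xrightarrow{\mathtt l,-\ell}P & \mathtt r\triangleleft\ell.P\xrightarrow{\mathtt r,+\ell}P
\end{array}
$$

So the *inputs* of a process are the positive letters on $\mathtt l$ and the negative letters on $\mathtt r$. A row inherits the $\mathtt l$-transitions of its leftmost thread and the $\mathtt r$-transitions of its rightmost thread.

*Reduction* has two rules. A conditional whose guard evaluates to a boolean reduces to the chosen branch. Adjacent threads synchronise: $P\bowtie Q\longrightarrow P'\bowtie Q'$ if $P\xrightarrow{\mathtt r,\alpha}P'$ and $Q\xrightarrow{\mathtt l,\alpha}Q'$. Reduction is closed under $\equiv$ and under the contexts $\mathcal C::=[\,]\mid \mathcal C\bowtie P\mid P\bowtie\mathcal C$.

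**Definition 2.1 (Equivalence).** A closed process is *correct* if every irreducible process to which it reduces is $\equiv\mathbf 0$. We write $P\approx Q$ if, for every closed $\mathcal C$, the process $\mathcal C[P]$ is correct exactly when $\mathcal C[Q]$ is.

## 3 Session Types and Isomorphisms

### 3.1 Types and Typing

Session types are given by

$$T,S::=\mathtt{end}\mid{!t}.T\mid{?t}.T\mid T\oplus S\mid T\mathbin{\&}S .$$

The judgement $P:T\Rightarrow S$ says that $P$ follows the dual of $T$ on port $\mathtt l$, and follows $S$ on port $\mathtt r$. Its rules are the usual ones.

- $\mathbf 0:\mathtt{end}\Rightarrow\mathtt{end}$.
- If $P:T\Rightarrow S$ and $x,e$ have type $t$, then $\mathtt r!\langle e\rangle.P:T\Rightarrow{!t}.S$ and $\mathtt r?(x{:}t).P:T\Rightarrow{?t}.S$. Dually, $\mathtt l?(x{:}t).P:{!t}.T\Rightarrow S$ and $\mathtt l!\langle e\rangle.P:{?t}.T\Rightarrow S$.
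- Selection introduces $\oplus$ on the right and $\&$ on the left. Branching does the opposite.
- A conditional has a boolean guard and the type of both its branches.
- If $P:T\Rightarrow U$ and $Q:U\Rightarrow S$, then $P\bowtie Q:T\Rightarrow S$.

An *adapter* is a closed typed process. The *forwarder* $\mathrm{id}_T:T\Rightarrow T$ passes on each message as soon as it arrives. For instance, $\mathrm{id}_{!t.T}=\mathtt l?(x{:}t).\mathtt r!\langle x\rangle.\mathrm{id}_T$.

### 3.2 The Laws

**Definition 3.1 (Isomorphism).** We write $T\cong S$ if there are adapters $A:T\Rightarrow S$ and $B:S\Rightarrow T$ with $A\bowtie B\approx\mathrm{id}_T$ and $B\bowtie A\approx\mathrm{id}_S$.

The twelve laws of [6] are the following six and their duals, which have $?$ and $\&$ in place of $!$ and $\oplus$.

$$
\begin{array}{llll}
\text{[Swap]} & {!t}.{!s}.T={!s}.{!t}.T & \text{[Dist]} & {!t}.(T\oplus S)={!t}.T\oplus{!t}.S\\
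\text{[Unit]} & {!\mathtt{unit}}.T=T & \text{[Bool]} & {!\mathtt{bool}}.T=T\oplus T\\
\text{[Comm]} & T\oplus S=S\oplus T & \text{[Assoc]} & (T\oplus S)\oplus U=T\oplus(S\oplus U)
\end{array}
$$

We write $=_{\mathcal E}$ for the congruence that they generate.

## 4 Behavioural Semantics

### 4.1 Traces

A *trace* is a finite word of letters. The *plays* of a type are its complete traces:

$$
\begin{array}{l}
\mathcal P(\mathtt{end})=\{\epsilon\},\qquad
\mathcal P({!t}.T)=\{+v\cdot u: v\in t,\ u\in\mathcal P(T)\},\\[1mm]
\mathcal P(T\oplus S)={+\mathtt{inl}}\cdot\mathcal P(T)\ \cup\ {+\mathtt{inr}}\cdot\mathcal P(S),
\end{array}
$$

and likewise for $?$ and $\&$, with the sign $-$.

**Definition 4.1 (Denotation).** The relations $[\![P]\!]$ on traces, for closed $P$, are the least ones satisfying these rules.

1. $(\epsilon,\epsilon)\in[\![\mathbf 0]\!]$.
2. Let $P$ be a prefixed thread and $(u,w)\in[\![P']\!]$. If $P\xrightarrow{\mathtt l,\alpha}P'$ then $(\alpha u,w)\in[\![P]\!]$. If $P\xrightarrow{\mathtt r,\alpha}P'$ then $(u,\alpha w)\in[\![P]\!]$.
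3. If a conditional $P$ reduces to $P'$, then $[\![P']\!]\subseteq[\![P]\!]$.
4. If $(u,z)\in[\![P]\!]$ and $(z,w)\in[\![Q]\!]$, then $(u,w)\in[\![P\bowtie Q]\!]$.

The *size* of a derivation is the number of its uses of rules 2 and 3.

By induction on derivations, $A:T\Rightarrow S$ implies $[\![A]\!]\subseteq\mathcal P(T)\times\mathcal P(S)$. Moreover, $[\![\mathrm{id}_T]\!]$ is the identity on $\mathcal P(T)$.

Inspection of the rules shows that $\equiv$ and $\longrightarrow$ preserve denotations, and that a reduction turns each derivation into a smaller one. Similarly, suppose that the leftmost thread of $P$ starts with an action on $\mathtt l$. Then $[\![P]\!]$ consists of the pairs $(\alpha u,w)$ with $P\xrightarrow{\mathtt l,\alpha}P'$ and $(u,w)\in[\![P']\!]$. The same holds on the right.

**Lemma 4.2 (Head Step).** *If $[\![P]\!]\neq\emptyset$, then $P\equiv\mathbf 0$, or $P$ reduces, or $P$ has a transition.*

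*Proof.* Suppose that $P$ is irreducible and not $\equiv\mathbf 0$. Fix a derivation of a pair in $[\![P]\!]$. It assigns a trace to each connection in the row. No thread is a conditional, because an irreducible conditional has empty denotation.

Take a prefixed thread, say with first action on $\mathtt r$. If it is rightmost, then $P$ has a transition. Otherwise the trace on its right is nonempty, so its right neighbour is also prefixed. If the neighbour's first action were on $\mathtt l$, both threads would offer the first letter of that trace, and $P$ would reduce. So its first action is on $\mathtt r$, and we repeat the argument with the neighbour. ∎

Fix a priority among the available steps. Lemma 4.2 then presents every process as a sequential *machine* with the same denotation. In each state, the machine stops, fails, moves silently, writes a determined output, or reads an input.

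### 4.2 Full Abstraction

**Proposition 4.3 (Adequacy).** *$P$ is correct if and only if $(\epsilon,\epsilon)\in[\![P]\!]$.*

*Proof.* Reduction terminates, so a correct process reduces to $\mathbf 0$, and has its denotation. Conversely, let $(\epsilon,\epsilon)\in[\![P]\!]$. This pair also lies in the denotation of any irreducible reduct $Q$. Hence $Q$ has no transition, and $Q\equiv\mathbf 0$ by Lemma 4.2. ∎

**Theorem 4.4 (Full Abstraction).** *$P\approx Q$ if and only if $[\![P]\!]=[\![Q]\!]$.*

*Proof.* The direction from right to left follows from rule 4 and Proposition 4.3.

For the converse, let $\mathsf{fail}=\mathtt r!\langle()\rangle.\mathbf 0\bowtie\mathbf 0$, whose denotation is empty. Given a trace $u$, let $L_u$ go through $u$ on port $\mathtt r$. It sends the positive letters. It checks each negative letter by a branching or an equality test, and becomes $\mathsf{fail}$ on a mismatch. Then $[\![L_u]\!]=\{(\epsilon,u)\}$. Symmetrically, there is $R_w$ with $[\![R_w]\!]=\{(w,\epsilon)\}$. The process $L_u\bowtie P\bowtie R_w$ is correct exactly when $(u,w)\in[\![P]\!]$. ∎

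Mutually inverse relations are bijections, so we obtain the following.

**Corollary 4.5.** *Adapters $A:T\Rightarrow S$ and $B:S\Rightarrow T$ witness $T\cong S$ if and only if $[\![A]\!]$ is a bijection $\mathcal P(T)\to\mathcal P(S)$ with inverse $[\![B]\!]$.*

### 4.3 Signs

Let $u\ne u'$ be plays of the same type. Neither is a prefix of the other. At the first position where they differ, their letters have the same sign, which we call $\mathrm{sg}(u,u')$.

**Lemma 4.6 (Sign Preservation).** *Let $\varphi:\mathcal P(T)\to\mathcal P(S)$ be a bijection such that $\varphi$ and $\varphi^{-1}$ are denotations of machines. Then $\mathrm{sg}(\varphi u,\varphi u')=\mathrm{sg}(u,u')$ for all $u\neq u'$.*

*Proof.* Compare the runs of the machine for $\varphi$ on $(u,\varphi u)$ and on $(u',\varphi u')$. They agree until they read different inputs. If this happens on $\mathtt l$, then $\mathrm{sg}(u,u')=+$. If it happens on $\mathtt r$, then $\mathrm{sg}(\varphi u,\varphi u')=-$. So $\mathrm{sg}(u,u')=-$ implies $\mathrm{sg}(\varphi u,\varphi u')=-$. The machine for $\varphi^{-1}$ gives the converse. ∎

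A *signed set* is a nonempty set with a sign attached to each unordered pair of distinct elements. For $\varepsilon\in\{+,-\}$, the *$\varepsilon$-sum* of a family of signed sets is their disjoint union, with the sign $\varepsilon$ between different summands. The sum is *proper* if it has at least two summands. It is *reduced* if it is proper and each summand is a singleton or a proper $(-\varepsilon)$-sum.

The next lemma is the usual argument for the uniqueness of cotrees [5]. It holds for infinite families as well.

**Lemma 4.7 (Decomposition).** *If a reduced $\varepsilon$-sum is isomorphic to a reduced $\varepsilon'$-sum, then $\varepsilon=\varepsilon'$, and every isomorphism maps summands onto summands.*

*Proof.* In a proper $\varepsilon$-sum, the graph of $\varepsilon$-pairs is connected and the graph of $(-\varepsilon)$-pairs is not. This determines $\varepsilon$. In a reduced sum, the components of the latter graph are exactly the summands. ∎

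## 5 Completeness of the Laws

### 5.1 Normal Forms

Take an indeterminate $X_t$ for each infinite type $t$. Put $|\mathtt{unit}|=1$, $|\mathtt{bool}|=2$, and $|t|=X_t$ for infinite $t$.

**Definition 5.1 (Normal Forms).** A *normal form* is $\mathtt{end}$ or a pair $(\varepsilon,M)$, which is said to have sign $\varepsilon$. Here $M$ is a finitely supported map from normal forms not of sign $\varepsilon$ to polynomials in $\mathbb N[\vec X]$, and the sum of its values is neither $0$ nor $1$.

Put $N^\varepsilon=M$ if $N=(\varepsilon,M)$, and $N^\varepsilon=\{N\mapsto1\}$ otherwise. Put $\langle\varepsilon,M\rangle=N$ if $M=\{N\mapsto 1\}$, and $\langle\varepsilon,M\rangle=(\varepsilon,M)$ otherwise. Define $\mathrm{nf}(\mathtt{end})=\mathtt{end}$ and

$$
\mathrm{nf}({!t}.T)=\langle+,\ |t|\cdot\mathrm{nf}(T)^+\rangle,\qquad
\mathrm{nf}(T\oplus S)=\langle+,\ \mathrm{nf}(T)^++\mathrm{nf}(S)^+\rangle,
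$$

with the dual clauses for $?$ and $\&$.

**Lemma 5.2.** *If $\mathrm{nf}(T)=\mathrm{nf}(S)$, then $T=_{\mathcal E}S$.*

*Proof.* We read each normal form $N$ back as a type $\overline N$. For $(+,M)$, take a $\oplus$-sum with one summand ${!t_1}.\cdots.{!t_k}.\overline{N'}$ for each occurrence of a monomial $X_{t_1}\cdots X_{t_k}$ in $M(N')$. Negative forms are dual. By [Swap], [Comm] and [Assoc], the order and the bracketing are immaterial.

Now $T=_{\mathcal E}\overline{\mathrm{nf}(T)}$ by induction on $T$. A prefix of type $\mathtt{unit}$ is handled by [Unit], one of type $\mathtt{bool}$ by [Bool], and one of infinite type by [Dist]. A choice concatenates two sums. ∎

Let $\vec n$ assign an integer $n_t\ge2$ to each indeterminate. We associate a finite signed set $N[\vec n]$ with each normal form. The set $\mathtt{end}[\vec n]$ is a singleton. The set $(\varepsilon,M)[\vec n]$ is the $\varepsilon$-sum of $M(N')(\vec n)$ copies of $N'[\vec n]$, for all $N'$. This sum is reduced.

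**Lemma 5.3 (Separation).** *For $N\neq N'$ there is a nonzero polynomial $\Delta$ such that $\Delta(\vec n)=0$ whenever $N[\vec n]$ and $N'[\vec n]$ are isomorphic.*

*Proof.* We use induction on the larger of the two heights. If one form is $\mathtt{end}$, or the signs differ, then $\Delta=1$ works by Lemma 4.7.

Otherwise let $N=(\varepsilon,M)$ and $N'=(\varepsilon,M')$, and choose $N_0$ with $M(N_0)\neq M'(N_0)$. Let $\Delta$ be the product of $M(N_0)-M'(N_0)$ and of the polynomials given by induction for all pairs of distinct forms in the supports of $M$ and $M'$.

If $\Delta(\vec n)\neq0$, those forms yield pairwise non-isomorphic signed sets. So $N[\vec n]$ and $N'[\vec n]$ have different numbers of summands isomorphic to $N_0[\vec n]$, and Lemma 4.7 applies. ∎

### 5.2 The Main Result

**Theorem 5.4 (Completeness).** *The following are equivalent: (i) $T\cong S$; (ii) $\mathrm{nf}(T)=\mathrm{nf}(S)$; (iii) $T=_{\mathcal E}S$. They are decidable in polynomial time.*

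*Proof.* The implication from (ii) to (iii) is Lemma 5.2.

The implication from (iii) to (i) is the soundness result of [6], and it also follows from Corollary 4.5. Each law is witnessed by adapters that read the displayed messages, write their rearrangement, and continue as forwarders. Witnesses compose by $\bowtie$. They extend under a type constructor by forwarding its message.

Assume (i), with witnesses $A$ and $B$, and put $\varphi=[\![A]\!]$. For each infinite type $t$ occurring in $T$, $S$, $A$ or $B$, choose a finite set $D_t\subseteq t$ with $n_t\geq2$ elements that contains all constants of type $t$ in $A$ and $B$. Let $\mathcal P_D(T)$ be the set of plays whose values of infinite type lie in these sets.

We claim that $\varphi$ maps $\mathcal P_D(T)$ into $\mathcal P_D(S)$. Expressions only test equality. Hence $[\![A]\!]$ is invariant under every permutation of an infinite type that fixes the constants of $A$. Suppose that $u\in\mathcal P_D(T)$ and that $\varphi u$ contains a value $v\in t\setminus D_t$. Exchange $v$ with a value of $t$ that occurs neither in $D_t$ nor in $\varphi u$. This fixes $u$ and changes $\varphi u$, although $\varphi$ is a function. The claim follows.

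The same claim holds for $\varphi^{-1}$. By Lemma 4.6, the signed sets $\mathcal P_D(T)$ and $\mathcal P_D(S)$ are therefore isomorphic.

Induction on $T$ shows that $\mathcal P_D(T)$ is isomorphic to $\mathrm{nf}(T)[\vec n]$: each constructor forms a sum, and nested sums of the same sign flatten. Thus $\mathrm{nf}(T)[\vec n]$ and $\mathrm{nf}(S)[\vec n]$ are isomorphic whenever all $n_t$ are large enough. A nonzero polynomial cannot vanish at all these points, so Lemma 5.3 gives (ii).

Finally, $\mathrm{nf}$ is computed bottom-up, storing equal forms once. Each map $M$ has at most linearly many monomials, with coefficients of linear bit length. ∎

**Remark 5.5.** Further finite basic types cause no difficulty. For a type $t$ with $k\geq1$ values, put $|t|=k$ and add the $k$-ary analogue of [Bool] and its dual.

## 6 Recursive Session Types

### 6.1 Modifications in Syntax, Semantics and Types

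We add contractive types $\mu X.T$, identified with their unfoldings. In this section all payloads are $\mathtt{unit}$ or $\mathtt{bool}$, and all types are *terminable*: $\mathtt{end}$ is reachable from every position in the type.

Processes may use finitely many recursive definitions with parameters, and typing is read coinductively. A call reduces to its body, and Definition 4.1 treats it like a conditional. A process is now correct if it reduces to $\mathbf 0$. This agrees with Definition 2.1 in the absence of recursion.

Section 4 remains valid. In Proposition 4.3, the termination needed when $(\epsilon,\epsilon)\in[\![P]\!]$ follows because each reduction shrinks the derivation.

A process is *finite-state* if reductions and transitions lead from it to finitely many processes up to $\equiv$. In this section, $T\cong S$ means that there are finite-state witnesses.

**Type graphs.** We skip all $\mathtt{unit}$ prefixes, and regard booleans and selectors as bits. A type then becomes a finite graph. Each node $q$ is either $\mathtt{end}$ or a *choice*, which has a sign and two successors. Plays become bit strings, and we write $\mathcal P(q)$ for the plays from $q$.

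A finite-state adapter gives a finite machine on these plays, in which $\mathtt{unit}$ actions are silent. Conversely, a finite machine whose actions always follow the two graphs gives a finite-state adapter. The adapter keeps track of both types, and performs the pending $\mathtt{unit}$ actions on a port before its next bit there, or before stopping.

**Blocks.** The *block* $B(q)$ of a choice $q$ of sign $\varepsilon$ is obtained by unfolding the graph from $q$. The unfolding stops at nodes that are $\mathtt{end}$ or have sign $-\varepsilon$; these are the leaves of the block. The signed set $\mathcal P(q)$ is the reduced $\varepsilon$-sum of the sets of plays from those leaves.

### 6.2 Recodings and Their Invariant

From now on, a *tree* is the unfolding of a finite graph in which

- each node is either a labelled leaf or has two ordered successors, and
- a leaf is reachable from every node.

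Blocks are trees, once their leaves have been labelled. We identify a leaf with its address in $\{0,1\}^*$, and write $F+G$ for the tree with immediate subtrees $F$ and $G$.

A word function is *subsequential* if a finite deterministic transducer computes it from left to right, emitting a word at each step and a final word at the end. Such functions are closed under composition [3].

**Definition 6.1 (Recoding).** A *recoding* from $F$ to $G$ is a label-preserving bijection $\psi$ between their leaves such that $\psi$ and $\psi^{-1}$ are subsequential. We write $F\simeq G$ if there is one.

The relation $\simeq$ is an equivalence and is preserved by $+$. Up to $\simeq$, the operation $+$ is associative and commutative. So we may identify a *forest*, that is, a finite nonempty list of trees, with its sum. A *cut* of a tree is the forest of subtrees at a finite maximal antichain of addresses. Every tree is $\simeq$ to each of its cuts.

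**Definition 6.2 (Primes and Values).** We define a partially ordered set of *primes*, each of them either *free* or *idempotent*.

Every label is a free prime, and is minimal. Let $E$ be a finite nonempty antichain of primes that does not consist of a single idempotent prime. Then:

- $\mathrm{Br}(E)$ is an idempotent prime.
- $\mathrm{Cy}(d)$ is a free prime, for every multiset $d$ with support $E$ in which the idempotent primes occur once and the multiplicities of the free primes, if there are any, have greatest common divisor $1$.

The primes strictly below $\mathrm{Br}(E)$ or $\mathrm{Cy}(d)$ are those less than or equal to a member of $E$.

A *value* is a finite nonempty multiset whose support is an antichain of primes, and in which idempotent primes occur once. To *add* values, take their multiset union, delete the non-maximal primes, and keep one copy of each idempotent prime. This addition is associative and commutative.

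A *component* of a graph is a strongly connected component that contains a cycle. It is *branching* if some node has both successors in it, and *simple* otherwise; a simple component is a single cycle. The *exits* of a component are the targets of the edges that leave it, listed once per edge. Every component has an exit.

**Definition 6.3 (Value of a Tree).** We define $\mathrm{val}$ on the nodes of a graph, starting from the leaves. A leaf has its label as value. An inner node outside all components has the sum of the values of its successors.

All nodes of a component receive the same prime. Let $d$ be the sum of the values of its exits.

1. If $d$ is a single idempotent prime, the component receives that prime.
2. Otherwise, a branching component receives $\mathrm{Br}(\mathrm{supp}\,d)$.
3. Otherwise, a simple component receives $\mathrm{Cy}(d')$. Here $d'$ is $d$ with the multiplicities of its free primes divided by their greatest common divisor.

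The value of a tree is the value of its root.

**Theorem 6.4 (Classification of Trees).** *$F\simeq G$ if and only if $\mathrm{val}(F)=\mathrm{val}(G)$.*

*Proof.* Appendix B extends a recoding to a homeomorphism between spaces of branches, and shows that it preserves the prime attached to each branch. Appendix C recodes every tree into a canonical tree that depends only on its value. ∎

### 6.3 Deciding Isomorphism

Take the disjoint union of the graphs of two types. Define equivalences $\sim_i$ on its nodes.

- $q\sim_0q'$ if both nodes are $\mathtt{end}$, or both are choices of the same sign.
- $q\sim_{i+1}q'$ if $q\sim_iq'$ and, in the case of choices, $\mathrm{val}(B(q))=\mathrm{val}(B(q'))$. Here each leaf is labelled by the $\sim_i$-class of its node.

This decreasing sequence stabilises, and we write $\sim$ for its limit.

Write $q\mathrel{\mathcal R}q'$ if there is a bijection $\varphi:\mathcal P(q)\to\mathcal P(q')$ such that $\varphi$ and $\varphi^{-1}$ are denotations of finite machines.

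**Lemma 6.5 (From Adapters to Recodings).** *If $q\mathrel{\mathcal R}q'$, then $q\sim_0q'$. If the nodes are choices, there is a bijection $\psi$ between the leaves of $B(q)$ and of $B(q')$ such that $\psi$ and $\psi^{-1}$ are subsequential and corresponding leaves are related by $\mathcal R$.*

*Proof.* Only $\mathtt{end}$ has a single play. For choices, Lemmas 4.6 and 4.7 show that the signs agree. They also show that

$$\varphi(wz)=\psi(w)\,\varphi_w(z)$$

for a bijection $\psi$ between the leaves of the blocks, and bijections $\varphi_w$ between the plays from corresponding leaves.

Each $\varphi_w$ is the denotation of a finite machine. This machine runs the one for $\varphi$, with $w$ and $\psi(w)$ stored in its control. It takes its first inputs from these words, and compares its first outputs with them instead of writing them. The same applies to $\varphi_w^{-1}$. So corresponding leaves are related by $\mathcal R$.

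Suppose that the sign is $+$. Let $\mathcal M$ be the machine for $\varphi$, extended to record the current node on each side. Run $\mathcal M$, feeding it the address of a leaf of $B(q)$ on the left.

We claim that $\mathcal M$ reads nothing on the right before it has read the whole address. Suppose that its first read on the right comes after only a proper prefix $w_0$. By then it has written the address $w'$ of a leaf of $B(q')$. Since its only input so far is $w_0$, every leaf below $w_0$ is mapped to $w'$. There are at least two such leaves, which contradicts injectivity.

During this phase $\mathcal M$ cannot write on the left, stop, fail or loop silently, because every prefix of an address extends to a play. So it acts as a deterministic transducer, and when it has read a leaf $w$ it has written a prefix of $\psi(w)$. The rest of $\psi(w)$ depends only on the state reached: it can be read off from any successful continuation from that state. Taking this rest as final output shows that $\psi$ is subsequential.

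The machine for $\varphi^{-1}$ gives the same for $\psi^{-1}$. For the sign $-$, exchange left and right. ∎

**Lemma 6.6 (From Recodings to Adapters).** *If the roots of $T$ and $S$ are related by $\sim$, then $T\cong S$.*

*Proof.* For each pair of choices $q\sim q'$, Theorem 6.4 provides a recoding $\psi_{q,q'}$ from $B(q)$ to $B(q')$ that preserves $\sim$-classes. Fix one for each pair.

The adapter $A$ remembers the current pair $(q,q')$. If the sign is $+$, it reads a leaf of $B(q)$ on the left, and writes its image on the right as the transducer for $\psi_{q,q'}$ produces it. If the sign is $-$, it reads on the right and writes on the left, using $\psi_{q,q'}^{-1}$. It then continues with the pair of nodes reached, and it stops at $(\mathtt{end},\mathtt{end})$.

This machine is finite and follows both graphs. The adapter $B$ uses the same recodings with the ports exchanged. By induction on the length of plays, $[\![A]\!]$ and $[\![B]\!]$ are mutually inverse bijections, and Corollary 4.5 applies. ∎

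**Theorem 6.7 (Recursive Types).** *Terminable recursive session types over finite data are isomorphic by finite-state adapters if and only if their roots are related by $\sim$. This is decidable in polynomial time.*

*Proof.* One direction is Lemma 6.6. For the other, the roots of isomorphic types are related by $\mathcal R$, and we show $\mathcal R\subseteq{\sim_i}$ by induction on $i$. The base case is part of Lemma 6.5. If $\mathcal R\subseteq{\sim_i}$, the bijection $\psi$ of that lemma is a recoding for the labelling by $\sim_i$-classes. Theorem 6.4 then gives $\mathcal R\subseteq{\sim_{i+1}}$.

With $n$ nodes there are at most $n$ rounds. A round evaluates Definition 6.3 on the graphs of the blocks, and creates at most one prime per component. We keep these primes and their order in a table. Multiplicities count paths in an acyclic graph, so they have $O(n)$ bits. ∎

**Example 6.8.** In the first line of the display in Section 1, both blocks have the value $\mathrm{Br}(\{\mathtt{end}\})$. In the second line, the values are $\mathrm{Cy}(\mathtt{end}+\mathsf b)$ and $\mathrm{Cy}(\mathtt{end}+2\mathsf b)$.

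A unary number, $\mu X.\,\mathtt{end}\oplus X$, has the value $\mathrm{Cy}(\mathtt{end})$. Two unary numbers sent in succession have the value $\mathrm{Cy}(\mathrm{Cy}(\mathtt{end}))$. So one number, two numbers and a list of bits are pairwise non-isomorphic.

## 7 Extension: Adapters with Arithmetic

We return to finite types, with $\mathtt{int}$ as the only infinite type. Theorem 5.4 depends on the expression language. Suppose that expressions may also use total computable operations, enough to define bijections

$$\mathtt{int}\times\mathtt{int}\to\mathtt{int},\qquad \mathtt{bool}\times\mathtt{int}\to\mathtt{int},\qquad \mathtt{int}+\mathtt{unit}\to\mathtt{int}$$

and their inverses. Let $\mathcal E^+$ extend $\mathcal E$ with the following laws and their duals.

$$
{!\mathtt{int}}.{!\mathtt{int}}.T={!\mathtt{int}}.T\qquad
{!\mathtt{bool}}.{!\mathtt{int}}.T={!\mathtt{int}}.T\qquad
{!\mathtt{int}}.T\oplus T={!\mathtt{int}}.T
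$$

By Theorem 5.4, none of them follows from $\mathcal E$.

**Theorem 7.1.** *With these expressions, $T\cong S$ if and only if $T=_{\mathcal E^+}S$.*

*Proof.* Section 4 is unaffected, and the three bijections give witnesses for the new laws.

On multiplicities, the new laws say $X^2=X$, $2X=X$ and $X+1=X$. Working upwards through a normal form, and merging forms that become equal, we can therefore replace every non-constant multiplicity by $X$.

For a form simplified in this way, the signed set of all plays is built as in Section 5.1, with $X$ read as $\aleph_0$. By Lemma 4.7 and induction, distinct simplified forms give non-isomorphic signed sets. By Lemma 4.6, isomorphic types thus have the same simplified form. ∎

## 8 Related Work

**Isomorphisms of Session Types.** The closest work is [6], which is the source of the calculus, of Definition 3.1, and of the laws and their soundness. Theorem 5.4 answers its questions on completeness and finite axiomatisability. We know of no earlier decision procedure for this relation, with or without recursion.

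**Isomorphisms in Logic and Semantics.** Di Cosmo [7] surveys the functional theory. Laurent [14] characterised isomorphisms in polarised logic by showing that invertible strategies come from isomorphisms of arenas. Clairambault [4] extended this to a finitary language with higher-order references, and observed that natural numbers create new isomorphisms. Di Guardia and Laurent [8] treat multiplicative-additive linear logic. These works concern other languages and other equalities, and their results do not cover the adapters of [6].

Two ingredients of Section 4 are well established. Atkey [1] proved a relational semantics adequate for a session calculus. Lemma 4.6 rests on the fact that a deterministic process denotes a clique in one of Girard's coherence spaces [11]. We combine these with the uniqueness of cotrees [5], and with a count over finite sets of data.

**Recursive Types and Transducers.** Fiore [9] studies generic isomorphisms of recursive polynomial types. The bijections there act on finished data, whereas our adapters must convert a stream in both directions with finite memory.

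Homeomorphisms computed by transducers are studied by Grigorchuk, Nekrashevych and Sushchanskii [12], and, for boundaries of self-similar trees, by Belk, Bleak and Matucci [2]. The distinction between free and idempotent primes parallels Pierce's classification of compact zero-dimensional spaces of finite type [15]. That classification is topological, so it does not separate $\mathrm{Cy}(a+b)$ from $\mathrm{Cy}(a+2b)$. Theorem 6.4 shows that these ratios are exactly the additional information that finite-state maps preserve.

## A Properties of Values

A tree is *basic* if its root is a leaf or lies in a component. Its value is then a single prime. Every tree has a cut consisting of basic trees.

The *points* of a tree are its leaves and its infinite branches. They form a compact space, in which the *cones* of points below an address are a basis of clopen sets, and the leaves are dense. Every point ends in a leaf or eventually stays in one component. The prime of that leaf or component is the *type* of the point.

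**Lemma A.1.**

1. *The value of a tree is the sum of the values in any of its cuts.*
2. *In a basic tree of prime $p$, the primes of the basic subtrees, and the types of the points, are exactly the primes $\le p$. If $p$ is free, exactly one point has type $p$.*
3. *The primes in $\mathrm{val}(F)$ are the maximal types of points of $F$. The multiplicity of a free one is the number of points of that type.*
4. *Let $x$ be a point of type $p$. All points near $x$ have types $\leq p$, and every $q<p$ occurs in every neighbourhood of $x$. The point $x$ is a limit of other points of type $p$ if and only if $p$ is idempotent.*

*Proof.* (1) It suffices to show that the value of an inner node is the sum of the values of its successors. Outside components this is the definition. In a component of prime $p$, the primes of the exits are $<p$, or else $\leq p$ with $p$ idempotent. So they are absorbed by $p$. If both successors lie in the component, then $p$ is idempotent.

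(2) By (1), no other primes occur. The converse is proved by induction on the order of components. In cases 2 and 3 of Definition 6.3, every maximal prime below $p$ is the prime of a basic subtree of an exit. In case 1, $p$ itself is such a prime. Apply the induction hypothesis to these subtrees. If $p$ is free, the tree is a leaf or falls under case 3, and every point other than the cyclic branch has a type $<p$.

(3) Cut $F$ into basic trees, and use (1) and (2).

(4) The small cones around $x$ are basic trees of prime $p$. So (2) gives everything except the claim for idempotent $p$. In that case, either the component of $x$ is branching, or one of its exits contains points of type $p$. Either way, every cone around $x$ contains another point of type $p$. ∎

## B Recodings Preserve Values

Let $\psi$ be a recoding from $F$ to $G$, and fix a transducer for it.

Along an infinite branch of $F$, the output of the transducer is unbounded. Otherwise there are addresses $w$ and $wc$, with $c\neq\epsilon$, that lead to the same node and the same transducer state, with no output in between. Then $\psi(wz)=\psi(wcz)$ for any leaf $wz$, which contradicts injectivity.

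So $\psi$ extends to a continuous map $h$ on points. The same holds for $\psi^{-1}$. The two extensions are mutually inverse, because leaves are dense. Thus $h$ is a homeomorphism.

By Lemma A.1(3), it suffices to prove that $h$ preserves types. The *height* of a label is $0$, and the height of any other prime is one more than the largest height of a prime below it. We show by induction on $n$ that $h$ and $h^{-1}$ preserve the types of height $n$. For $n=0$, this says that $\psi$ preserves labels.

Let $x$ have type $p$ of height $n\geq1$, and let $y=h(x)$ have type $p'$. The case of $h^{-1}$ is symmetric. By induction, $p'$ has height at least $n$. Also by induction, the same types of height $<n$ occur in all neighbourhoods of $x$ as in all neighbourhoods of $y$. By Lemma A.1(4),

$$\{q: q<p\}=\{q: q<p'\text{ and }q\text{ has height}<n\}.\tag{$*$}$$

**Case 1: $p'$ has height $n$.** By $(*)$, the primes $p$ and $p'$ are built on the same antichain $E$.

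The point $x$ is a limit of other points of height $\geq n$ exactly when $p$ is idempotent, and similarly for $y$ and $p'$. This property is preserved by $h$, by induction. So either $p=p'=\mathrm{Br}(E)$, or both primes are free.

Suppose that both are free. Then $x$ and $y$ eventually run around simple components. Let $d_x$ and $d_y$ be the sums of the values of their exits; both have support $E$. We must show that $d_x$ and $d_y$ are proportional on the free members of $E$.

Let $x_1,x_2,\dots$ be the prefixes of $x$ that end at a fixed node of its cycle. Let $o_i$ be the output of the transducer on $x_i$. It is a prefix of $y$, and its length tends to infinity. Choose $i<j$ such that

- $x_i$ and $x_j$ lead to the same transducer state, and
- $o_i$ and $o_j$ lead to the same node $o$ on the cycle of $y$.

Then $o_j$ extends $o_i$ by some number $k$ of turns around that cycle.

The map $h$ sends the cones at $x_i$ and $x_j$ onto $o_iK$ and $o_jK$, for one and the same set $K$ of points below $o$. This set is clopen and contains the cyclic branch. Hence its complement $K^c$ among the points below $o$ lies in finitely many copies of exits.

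Let $a\in E$ be free. Then $K^c$ contains a finite number $c$ of points of type $a$. The cone at $o_i$ is the disjoint union of $o_iK$ and $o_iK^c$. It is also the disjoint union of $o_jK$, of $o_jK^c$, and of the exits passed in $k$ turns. So the number of points of type $a$ in $o_iK\setminus o_jK$ is

$$c+k\,d_y(a)-c=k\,d_y(a).$$

The preimage of this set consists of the exits passed in $j-i$ turns around the cycle of $x$. It has $(j-i)\,d_x(a)$ points of type $a$. As $h$ and $h^{-1}$ preserve the type $a$,

$$(j-i)\,d_x(a)=k\,d_y(a)\qquad\text{for every free }a\in E.$$

Hence $p=p'$.

**Case 2: $p'$ has height greater than $n$.** We derive a contradiction. Let $q<p'$ have height $n$. Points of type $q$ accumulate at $y$. Their preimages accumulate at $x$ and have height at least $n$, so those close to $x$ have type $p$. Thus $p$ is idempotent. Case 1, applied to one of these preimages, gives $q=p$.

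So $p$ is the only prime of height $n$ below $p'$. By $(*)$, every prime of smaller height below $p'$ is below $p$. Choose $p''\leq p'$ of height $n+1$. The antichain on which $p''$ is built is then $\{p\}$, with $p$ idempotent. Definition 6.2 excludes this. ∎

## C Trees with Equal Values Can Be Recoded

Define *canonical trees* by recursion on primes. For a label $\lambda$, the tree $Z_\lambda$ is a leaf. For a set or multiset $d$ of primes, $Z_d$ is the sum of their canonical trees. Finally,

$$Z_{\mathrm{Cy}(d)}=Z_d+Z_{\mathrm{Cy}(d)},\qquad Z_{\mathrm{Br}(E)}=(Z_{\mathrm{Br}(E)}+Z_{\mathrm{Br}(E)})+Z_E .$$

We shall prove that $F\simeq Z_{\mathrm{val}(F)}$ for every tree $F$.

**Lemma C.1 (Absorption).** *If $q<p$, or if $q=p$ is idempotent, then $Z_q+Z_p\simeq Z_p$. Consequently, $Z_d+Z_{d'}\simeq Z_{d+d'}$ for all values $d,d'$.*

*Proof.* The tree $Z_p$ has a copy of itself at an address $u\neq\epsilon$, and a copy of $Z_q$ at an address $v$ incomparable with $u$. So it has disjoint copies of $Z_q$ at all addresses $u^nv$.

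Send the extra $Z_q$ to the copy at $v$. Send the copy at $u^nv$ to the copy at $u^{n+1}v$. Leave all other leaves of $Z_p$ in place. This is a label-preserving bijection. A transducer computes it in either direction by holding back at most $2|u|+|v|$ letters. ∎

**Lemma C.2 (Gluing).** *Let $\mathcal G$ be a finite set of pairs of forests, each forest having a designated* main *tree. Suppose that, for every pair in $\mathcal G$, we can cut the trees of both forests and partition the pieces into matched groups so that each matched pair of groups*

1. *is related by $\simeq$, or*
2. *belongs to $\mathcal G$, and consists of proper subtrees of the respective main trees.*

*Then all pairs in $\mathcal G$ are related by $\simeq$.*

*Proof.* Fix the cuts, the groups and the recodings for the groups of kind 1. Iterate the decomposition on the groups of kind 2. Depth increases at every round, so every leaf on either side eventually belongs to a group of kind 1. The recodings of these groups combine into a label-preserving bijection.

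A transducer for it stores three things: the current pair in $\mathcal G$, its position in the current cut of the source forest, and the addresses of the trees of the current target forest, relative to the output written so far. It reads until it knows which piece contains the input.

If the piece belongs to a group of kind 1, the transducer runs the recoding of that group, translating positions in the group into addresses. If the piece belongs to a group of kind 2, the image lies in the main target tree. The transducer writes the stored address of that tree, and stores the addresses of the new target forest relative to it.

Stored addresses come from the finitely many fixed cuts, so the transducer is finite. The inverse is treated symmetrically. ∎

**Proposition C.3.** *$F\simeq Z_{\mathrm{val}(F)}$ for every tree $F$.*

*Proof.* We use induction on the order of the strongly connected components of the graph. Leaves are immediate. An inner node outside all components is handled by Lemma C.1.

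Let the root of $F$ lie in a component of prime $p$, and put $Z=Z_p$. Call a subtree *lower* if its root lies outside this component. The induction hypothesis applies to all lower trees. Let $\mathbf D$ be the forest of exits, and $d$ the sum of their values. Then $\mathbf D\simeq Z_d$.

*The component is simple.* One turn around the cycle cuts $F$ into $\mathbf D$ and a copy of $F$.

If $p=\mathrm{Cy}(d')$, then $d$ is the sum of $g$ copies of $d'$, for some $g\geq1$. Cut $Z$ into $g$ copies of $Z_{d'}$ and a copy of $Z$. The $g$ copies together are $\simeq\mathbf D$, by Lemma C.1.

If instead $d=p=\mathrm{Br}(E)$, cut $Z$ into $Z$, $Z$ and $Z_E$. The last two together are $\simeq Z\simeq\mathbf D$.

In both cases, Lemma C.2 applies with $\mathcal G=\{(F,Z)\}$.

*The component is branching.* Here $p=\mathrm{Br}(E)$ for some $E$. Call a tree *inner* if its root lies in the component.

An inner tree can be cut into two inner trees and boundedly many basic lower trees. To do so, follow a shortest path to a node with both successors in the component, and cut the lower trees along the way into basic ones. Likewise, $Z$ can be cut into two copies of $Z$ and $|E|$ canonical trees of smaller primes. Call either operation a *split*. Let $c$ bound the number of extra trees produced by a split.

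Let $\mathcal G$ consist of all pairs of forests $(H\cup\mathbf L,\ Z\cup\mathbf L')$ such that

- $H$ is inner, and $H$ and $Z$ are the main trees;
- $\mathbf L$ is a list of at most $c+1$ basic lower trees;
- $\mathbf L'$ is a list of at most $c+1$ trees $Z_q$ with $q<p$.

This set is finite and contains $(F,Z)$. We verify the hypothesis of Lemma C.2 for one of its pairs.

The tree $H$ has arbitrarily many disjoint inner subtrees. By Lemma A.1(2), each of them contains a basic lower tree of every prime $q<p$. So we can cut $H$ into inner trees and basic lower trees in such a way that each $Z_q$ in $\mathbf L'$ has its own lower piece of prime $q$, and at least one piece is inner.

Similarly, we can cut $Z$ into canonical trees of primes so that each member of $\mathbf L$, of prime $q\leq p$, has its own piece $Z_q$, and at least one further piece is $Z$.

Match the members of $\mathbf L$ and $\mathbf L'$ with the pieces reserved for them. By the induction hypothesis, these are groups of kind 1.

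Let $b$ bound the number of unmatched pieces on either side, and choose $m\geq\max(b,2)$. Each split increases the number of inner pieces, or of copies of $Z$, by exactly one. So further splits produce exactly $m$ inner pieces in $H$, and exactly $m$ unmatched copies of $Z$ in $Z$.

On each side there are then at most $b+cm\leq(c+1)m$ other unmatched pieces. Pair the $m$ inner pieces with the $m$ copies of $Z$. Distribute the other pieces among these $m$ pairs, at most $c+1$ per pair on each side.

The resulting pairs of forests belong to $\mathcal G$, and consist of proper subtrees of $H$ and of $Z$. So they are groups of kind 2, and Lemma C.2 gives $F\simeq Z$. ∎

If $\mathrm{val}(F)=\mathrm{val}(G)$, Proposition C.3 gives $F\simeq Z_{\mathrm{val}(F)}\simeq G$. Together with Appendix B, this proves Theorem 6.4.
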